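\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\one}{\mathbf{1}}

\title[Twisted Jacquet modules of principal series]{A short proof of the structure theorem for twisted Jacquet modules of principal series of $GL_{2n}(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a representation of $GL_{2n}(F)$ induced from a maximal parabolic subgroup, the field $F$ being non-archimedean local or finite. Harshitha and Venketasubramanian have described the twisted Jacquet module $\pi_{N,\psi}$ by an explicit filtration, where $N$ is the unipotent radical of type $(n,n)$ and $\psi$ is non-degenerate. We give a short, self-contained proof of their theorem. A compactness argument reduces the problem to single orbits of the abelian group $N$ on a Grassmannian, and one integral then gives each graded piece. The proof needs neither the double cosets of the Shalika subgroup nor a general theorem on Jacquet modules of induced representations, and it treats both kinds of field at once.
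\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

\subsubsection{}
Throughout, $F$ is either a finite field or a non-archimedean local field, $\psi_0$ is a non-trivial additive character of $F$, and $G_n=GL_n(F)$. For $x$ in the space $\mathcal M_n$ of $n\times n$ matrices, put
\[
u(x)=\begin{pmatrix}I_n&x\\0&I_n\end{pmatrix},\qquad \psi(u(x))=\psi_0(\tr x).
\]
The matrices $u(x)$ form an abelian subgroup $N$ of $G_{2n}$. We identify $G_n$ with the subgroup $\Delta G_n=\{\diag(g,g)\}$, which normalizes $N$ and $\psi$. If $\pi$ is a smooth representation of $G_{2n}$, its space $\pi_{N,\psi}$ of $(N,\psi)$-coinvariants is therefore a representation of $G_n$, the twisted Jacquet module of $\pi$.

\subsubsection{}
Over a finite field, D. Prasad \cite{P1} computed $\pi_{N,\psi}$ for cuspidal $\pi$. His result has been generalized by Gorodetsky and Hazan \cite{GH} and by Balasubramanian, Kaipa and Khurana \cite{BKK}. Over a $p$-adic field, Prasad treated the representations of $G_4$ induced from the parabolic subgroup of type $(2,2)$; see \cite{P2} and \cite[Proposition 7.1]{GT}. Harshitha and Venketasubramanian \cite{HV} solved the problem for every $n$ and every maximal parabolic subgroup. Later, in a study of the vanishing of $\pi_{N,\psi}$ for irreducible $\pi$, Deng \cite[\S 2]{Deng} gave a direct proof of the special case in which the parabolic subgroup has type $(n,n)$ and the first inducing representation is a character. The purpose of this article is to give a simple proof of the full theorem of \cite{HV}.

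\subsection{Summary of main results}\label{summary}

\subsubsection{}
We write $P_{n_1,\dots,n_j}=M_{n_1,\dots,n_j}N_{n_1,\dots,n_j}$ for the standard parabolic subgroups; blocks of size zero are ignored. The symbols $\Alg$, $i$, $\delta$ and $r_{U,\theta}$ stand for smooth complex representations, normalized induction, modular characters and normalized twisted Jacquet modules (see Section \ref{prelim}), and $\nu=|\det|$. Fix $r$ with $1\le r<2n$ and put
\[
Q=P_{r,2n-r},\qquad \alpha=\max\{0,r-n\},\qquad \beta=\lfloor r/2\rfloor .
\]

\subsubsection{}
For $\alpha\le k\le\beta$ we abbreviate $s=r-2k$ and $t=n-r+k$, so that $k+s+t=n$. Let $H_k=P_{k,s,t}\subset G_n$. An element $h\in H_k$ determines $h_1\in G_r$ and $h_2\in G_{2n-r}$ by
\[
h=\begin{pmatrix}a&d&*\\0&b&d'\\0&0&c\end{pmatrix},\qquad
h_1=\begin{pmatrix}a&0&0\\0&a&d\\0&0&b\end{pmatrix},\qquad
h_2=\begin{pmatrix}b&d'&0\\0&c&0\\0&0&c\end{pmatrix}.
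\]
The groups $N(k,1)=N_{k,k+s}\subset G_r$ and $N(k,2)=N_{s+t,t}\subset G_{2n-r}$ have the characters
\[
\psi_{k,1}\begin{pmatrix}I_k&x&*\\0&I_k&0\\0&0&I_s\end{pmatrix}=\psi_0(\tr x),\qquad
\psi_{k,2}\begin{pmatrix}I_s&0&*\\0&I_t&z\\0&0&I_t\end{pmatrix}=\psi_0(\tr z).
\]
Put $N_k'=N(k,1)\times N(k,2)\subset M_{r,2n-r}$ and $\psi_k'=\psi_{k,1}\times\psi_{k,2}$. Finally, let
\[
w_k=\begin{pmatrix}
I_k&0&0&0&0&0\\
0&0&0&I_s&0&0\\
0&0&0&0&I_t&0\\
0&I_k&0&0&0&0\\
0&0&I_s&0&0&0\\
0&0&0&0&0&I_t
\end{pmatrix}.
\]

\subsubsection{}
The following two statements are \cite[Theorems 1.1 and 1.2]{HV}. The second is stated so as to include the versions for general inducing data and for finite fields in \cite[\S\S 4.2, 4.4]{HV}. In both, $\rho\in\Alg(M_{r,2n-r})$ is arbitrary and $\pi=i_Q^{G_{2n}}(\rho)$.

\begin{theorem}[Harshitha--Venketasubramanian]\label{criterion}
The module $\pi_{N,\psi}$ vanishes exactly when $\rho_{N_k',\psi_k'}$ vanishes for every $k$ with $\alpha\le k\le\beta$.
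\end{theorem}

\begin{theorem}[Harshitha--Venketasubramanian]\label{main}
There are $G_n$-submodules
\[
0=V_{\alpha-1}\subset V_\alpha\subset\dots\subset V_\beta=\pi_{N,\psi}
\]
such that, for $\alpha\le k\le\beta$,
\begin{equation}\label{graded}
V_k/V_{k-1}\cong i_{H_k}^{G_n}\Big(\tau_k\otimes[\delta_Q^{1/2}]^{w_k}\otimes\delta_{H_k}^{-3/2}\Big),
\qquad \tau_k(h)=\rho_{N_k',\psi_k'}(h_1,h_2).
\end{equation}
If $\rho=\rho_1\otimes\rho_2$ with $\rho_1\in\Alg(G_r)$ and $\rho_2\in\Alg(G_{2n-r})$, then
\begin{equation}\label{tau}
\tau_k(h)=\nu(a)^{\frac s2}\nu(b)^{-\frac k2}\,r_{N(k,1),\psi_{k,1}}(\rho_1)(h_1)\otimes
\nu(b)^{\frac t2}\nu(c)^{-\frac s2}\,r_{N(k,2),\psi_{k,2}}(\rho_2)(h_2).
\end{equation}
If $F$ is finite, $\pi_{N,\psi}$ is the direct sum of the modules \eqref{graded}.
\end{theorem}

Most of the twists in these formulas cancel. What remains is recorded in Corollary \ref{normalized}.

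\subsection{Outline of the article}

\subsubsection{}
Section \ref{prelim} fixes conventions. In Section \ref{orbits} we define the filtration and show that vanishing in $V_k/V_{k-1}$ can be tested on one $N$-orbit at a time. Both theorems are proved in Section \ref{structure}. Section \ref{special} contains the simplified formula and two special cases.

\subsection{Few Remarks}

\subsubsection{}
The proof in \cite{HV} rests on the classification of the double cosets of $Q$ and the Shalika subgroup $G_nN$, which is the subject of the companion paper \cite{HV1}. Mackey theory is applied to the Shalika subgroup and to $P_{n,n}$, and the two resulting filtrations are compared. The contribution of each double coset is found from a general theorem on Jacquet modules of compactly induced representations \cite[VI.5.1]{Renard}, for which a substitute is proved when $F$ is finite.

We use orbits of $N$ instead. There may be infinitely many of them, but Proposition \ref{local} allows us to look at them separately. They are indexed by pairs $(A,B)$ of subspaces of $F^n$. The pairs with $A\not\subset B$ contribute nothing, and so need not be classified. The other pairs form the flag varieties $G_n/H_k$, which is why \eqref{graded} is induced from $H_k$. On a single orbit, the general theorem is replaced by a few lines of integration over a vector space.

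\subsubsection{}
The tools are classical. Lemma \ref{JL} is the Jacquet--Langlands criterion \cite[2.33]{BZ1}. Proposition \ref{local} is an elementary instance of the localization principle (see \cite[\S 2]{BZ1} and \cite[\S 1.4]{Ber}), and the patching argument in Section \ref{proofmain} is the one familiar from the theory of $\ell$-sheaves in \cite{BZ1}. The integral \eqref{Lambda} is of the kind used to prove the Geometric Lemma \cite[\S 5]{BZ2}. The filtration, the matrix \eqref{conj} and the reason for the vanishing in Lemma \ref{bad} are all present in \cite{HV}. In his special case, where only the open $N$-orbit contributes, Deng \cite[\S 2]{Deng} also works with $N$-orbits on the Grassmannian and discards the others by means of a rank one matrix. Our contribution is to combine these ideas into a short proof of the general case. The references in this paragraph are for credit only: what we use is proved below.

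\section{Notations and Preliminaries}\label{prelim}

A finite field is given the discrete topology and the trivial absolute value. In that case integrals are finite sums, and $\nu$ and all modular characters are trivial. For a representation $\sigma$ we write $\sigma^w(g)=\sigma(w^{-1}gw)$. The span of the first $j$ vectors of a standard basis is denoted by $F^j$.

\subsection{Induction functors}

\subsubsection{}
Let $H$ be a parabolic subgroup of a general linear group $G$, and let $\sigma\in\Alg(H)$. We realize $\ind_H^G(\sigma)$ on the functions $f$ from $G$ to the space of $\sigma$ which are left invariant under some open subgroup and satisfy $f(gh)=\sigma(h)^{-1}f(g)$. The action is $(g_0f)(g)=f(g_0^{-1}g)$. The substitution $g\mapsto g^{-1}$ turns this into the model used in \cite{HV}. Normalized induction is $i_H^G(\sigma)=\ind_H^G(\sigma\otimes\delta_H^{1/2})$, where $\delta_H(h)$ is the absolute value of the determinant of $x\mapsto hxh^{-1}$ on the Lie algebra of $H$. For example,
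\begin{equation}\label{delta}
\delta_{P_{n_1,n_2}}\begin{pmatrix}g_1&*\\0&g_2\end{pmatrix}=\nu(g_1)^{n_2}\nu(g_2)^{-n_1}.
\end{equation}

\subsubsection{}\label{sections}
The space $G/H$ is compact, Hausdorff and totally disconnected. For $f\in\ind_H^G(\sigma)$, the set $\supp f=\{gH: f(g)\ne0\}$ is compact and open. We say that $f$ vanishes on a subset of $G/H$ if that subset misses $\supp f$. If $\Omega\subset G/H$ is compact and open, with characteristic function $\one_\Omega$, then $\one_\Omega f\in\ind_H^G(\sigma)$.

Given $g\in G$ and a vector $\xi$ of $\sigma$, there is an $f$ with $f(g)=\xi$. Indeed, take a compact open subgroup $K\subset G$ such that $K\cap H$ fixes $\xi$, put $f(g\kappa h)=\sigma(h)^{-1}\xi$ for $\kappa\in K$ and $h\in H$, and extend by zero.

\subsection{Twisted Jacquet module}

\subsubsection{}
Let $\theta$ be a character of a unipotent group $U$ and let $\sigma\in\Alg(U)$. Then $\sigma_{U,\theta}$ is the quotient of $\sigma$ by the span of the vectors $\sigma(u)\xi-\theta(u)\xi$, and we write $[\xi]$ for the class of $\xi$. If $\sigma$ is a representation of a larger group, the normalizer of $(U,\theta)$ acts on this quotient, and $r_{U,\theta}(\sigma)=\md_U^{-1/2}\otimes\sigma_{U,\theta}$. Here $\md_U(g)$ is the factor by which $u\mapsto gug^{-1}$ multiplies volumes in $U$. It equals $\delta_H(g)$ when $U$ is the unipotent radical of a parabolic subgroup $H$.

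\subsubsection{}
Suppose that $U$ is the additive group of a finite dimensional $F$-vector space, so that every compact subset of $U$ lies in a compact open subgroup. For a compact open subgroup $C\subset U$ put
\[
e_C\,\xi=\frac1{\vol(C)}\int_C\theta(u)^{-1}\sigma(u)\xi\,du .
\]
Then $\sigma(u)e_C=e_C\sigma(u)=\theta(u)e_C$ for $u\in C$, and $e_{C'}e_C=e_{C'}$ for $C\subset C'$.

\begin{lemma}\label{JL}
We have $[e_C\xi]=[\xi]$ for every $C$. If $[\xi]=0$, then $e_C\xi=0$ for some $C$.
\end{lemma}

\begin{proof}
The vector $e_C\xi$ is the mean of finitely many vectors $\theta(u)^{-1}\sigma(u)\xi$, each of class $[\xi]$. A finite sum $\sum_i(\sigma(u_i)\xi_i-\theta(u_i)\xi_i)$ is killed by $e_C$ as soon as $C$ contains the $u_i$.
\end{proof}

\section{Orbits of $N$ and Applications}\label{orbits}

From now on $\sigma=\rho\otimes\delta_Q^{1/2}$, regarded as a representation of $Q$ trivial on $N_{r,2n-r}$, and $\pi=\ind_Q^{G_{2n}}(\sigma)$. The operators $e_C$ on $\pi$ are formed with respect to $(N,\psi)$.

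\subsection{Orbits on the Grassmannian}

\subsubsection{}
By $gQ\mapsto gF^r$ we identify $X=G_{2n}/Q$ with the set of $r$-dimensional subspaces of $F^n\oplus F^n$. On this space $u(x)$ acts by $(v,v')\mapsto(v+xv',v')$. For $W\in X$ put $p(W)=(A,B)$, where
\[
A=\{v:(v,0)\in W\},\qquad B=\{v':(v,v')\in W\text{ for some }v\}.
\]
These are the kernel and the image of the second projection $W\to F^n$, so $\dim A+\dim B=r$. The map $p$ is $N$-invariant and $G_n$-equivariant.

\emph{The fibres of $p$ are the $N$-orbits.} Indeed, if $p(W)=(A,B)$, we can choose $x\in\mathcal M_n$ with $(xv',v')\in W$ for all $v'\in B$, and then $W=u(x)(A\oplus B)$.

\subsubsection{}
Let $X_k$ and $X_{\ge k}$ be the subsets of $X$ on which $\dim A=k$ and $\dim A\ge k$. They are stable under $G_nN$. The set $X_{\ge k}$ is closed, being defined by an upper bound on a rank. The map
\[
p\colon X_k\to\Gr(k,F^n)\times\Gr(r-k,F^n)
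\]
is continuous, because the kernel and image of a matrix of constant rank vary continuously. In particular each $N$-orbit in $X_k$ is closed in $X_k$.

\subsection{The filtration}

\subsubsection{}
Let $\pi_k$ be the $G_nN$-submodule of those $f\in\pi$ which vanish on $X_{\ge k+1}$, and let $V_k$ be its image in $\pi_{N,\psi}$. Since $\alpha\le\dim A\le n$ always, $V_{\alpha-1}=0$ and $V_n=\pi_{N,\psi}$. For $f\in\pi_k$ the set
\[
S(f):=X_k\cap\supp f=X_{\ge k}\cap\supp f
\]
is compact, and it is empty exactly when $f\in\pi_{k-1}$.

\subsubsection{}
Call $f\in\pi$ \emph{negligible} on an $N$-orbit $O\subset X$ if $e_Cf$ vanishes on $O$ for some compact open subgroup $C$ of $N$.

\begin{proposition}\label{local}
Let $f\in\pi_k$. Then $[f]\in V_{k-1}$ if and only if $f$ is negligible on every $N$-orbit in $X_k$.
\end{proposition}

\begin{proof}
Suppose $[f]=[f']$ with $f'\in\pi_{k-1}$. By Lemma \ref{JL}, $e_Cf=e_Cf'$ for some $C$, and this function vanishes on all of $X_k$.

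For the converse, note that if $e_Cf$ vanishes on an orbit, then so does $e_{C'}f=e_{C'}e_Cf$ for every $C'\supset C$. So the compact sets $p(S(e_Cf))$ decrease as $C$ runs through the directed family of compact open subgroups of $N$. By hypothesis their intersection is empty. Hence one of them is empty. For that $C$ we have $e_Cf\in\pi_{k-1}$, and $[f]=[e_Cf]\in V_{k-1}$.
\end{proof}

\begin{lemma}\label{bad}
If $A\not\subset B$, every $f\in\pi$ is negligible on the orbit $p^{-1}(A,B)$.
\end{lemma}

\begin{proof}
Take $v_0\in A\setminus B$ and a linear form $\lambda$ on $F^n$ with $\lambda(B)=0$ and $\psi_0(\lambda(v_0))\ne1$. Let $x$ be the map $v\mapsto\lambda(v)v_0$ and put $u=u(x)$, so that $\psi(u)\ne1$. For every $W=gF^r$ in the orbit, $u-1$ kills $W$ and has its image in $W$. This means that $g^{-1}ug\in N_{r,2n-r}$, on which $\sigma$ is trivial. If $C$ contains $u$, it follows that
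\[
\psi(u)\,(e_Cf)(g)=(e_Cf)(u^{-1}g)=(e_Cf)(g),
\]
and so $(e_Cf)(g)=0$.
\end{proof}

\section{Structure of twisted Jacquet modules}\label{structure}

In Sections \ref{standard} and \ref{integral} we fix $k$ with $\alpha\le k\le\beta$ and write $w=w_k$.

\subsection{The standard orbit}\label{standard}

\subsubsection{}
Let $W_k=wF^r=F^k\oplus F^{r-k}\in X_k$, and let $O_k$ be its $N$-orbit. The group $H_k$ fixes $W_k$. Write $x\in\mathcal M_n$ in blocks of sizes $k,s,t$. Then $N=N_k\times U_k$, where $N_k$ and $U_k$ consist of the $u(x)$ with
\[
x=\begin{pmatrix}x_{11}&x_{12}&x_{13}\\0&0&x_{23}\\0&0&x_{33}\end{pmatrix}
\qquad\text{and}\qquad
x=\begin{pmatrix}0&0&0\\x_{21}&x_{22}&0\\x_{31}&x_{32}&0\end{pmatrix}
\]
respectively. The group $N_k$ is the stabilizer of $W_k$ in $N$, so $H_k$ normalizes it. For $u(x)\in U_k$, the space $u(x)W_k$ is the graph of the map $(v,v')\mapsto(xv',0)$ from $W_k$ to its coordinate complement. Graphs of linear maps between these two spaces form a standard chart of $X$, so $u\mapsto uW_k$ is a homeomorphism of $U_k\cong N/N_k$ onto $O_k$.

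\subsubsection{}
For $h\in H_k$ and $u(x)\in N_k$, reordering the blocks gives
\begin{equation}\label{conj}
w^{-1}\begin{pmatrix}h&x\\0&h\end{pmatrix}w=
\left(\begin{array}{ccc|ccc}
a&x_{11}&x_{12}&*&*&*\\
0&a&d&*&*&*\\
0&0&b&*&*&*\\ \hline
0&0&0&b&d'&x_{23}\\
0&0&0&0&c&x_{33}\\
0&0&0&0&0&c
\end{array}\right).
\end{equation}
Thus the projection $Q\to M_{r,2n-r}$ sends $w^{-1}hw$ to $(h_1,h_2)$ and maps $w^{-1}N_kw$ onto $N_k'$. As $\tr x=\tr x_{11}+\tr x_{33}$, the character $\psi_k'$ pulls back to $\psi$ on $N_k$. Therefore, as representations of $H_k$,
\begin{equation}\label{eta}
\eta_k:=(\sigma^w)_{N_k,\psi}=\tau_k\otimes[\delta_Q^{1/2}]^{w}.
\end{equation}

\subsection{An integral}\label{integral}

\subsubsection{}
Define a linear map $\Lambda\colon\pi_k\to\eta_k$ by
\begin{equation}\label{Lambda}
\Lambda(f)=\int_{N/N_k}\psi(u)\,[f(uw)]\,du ,
\end{equation}
where the brackets denote the class in $\eta_k$. The integrand is $N_k$-invariant, since $f(uu_0w)=\sigma^w(u_0)^{-1}f(uw)$ for $u_0\in N_k$. It is locally constant, and it has compact support because $S(f)\cap O_k$ is compact. So the integral is a finite sum. It may equally be taken over $U_k$.

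\begin{proposition}\label{oneorbit}
The map $\Lambda$ has the following properties.
\begin{enumerate}
\item $\Lambda(\pi(u)f)=\psi(u)\Lambda(f)$ for $u\in N$, and $\Lambda(\pi(h)f)=\delta_{H_k}(h)^{-1}\eta_k(h)\Lambda(f)$ for $h\in H_k$.
\item $\Lambda(f)=0$ if and only if $f$ is negligible on $O_k$.
\item $\Lambda$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first formula follows by translating the variable. For the second, we have $f(h^{-1}uw)=\sigma^w(h)f(h^{-1}uhw)$, so it suffices to show that $u\mapsto huh^{-1}$ multiplies volumes in $N/N_k$ by $\delta_{H_k}(h)^{-1}$. The block $x_{22}$ is an $H_k$-stable subspace of $N/N_k$, on which $h$ acts by conjugation by $b$, with determinant $1$. The quotient is $\mathcal M_n/\operatorname{Lie}(H_k)$. There the factor is $\delta_{H_k}(h)^{-1}$, because conjugation has determinant $1$ on $\mathcal M_n$.

(2) If $e_Cf$ vanishes on $O_k$, then $\Lambda(f)=\Lambda(e_Cf)=0$ by (1). Conversely, suppose $\Lambda(f)=0$. Choose a compact open subgroup $C_1\subset U_k$ such that $f(uw)=0$ for $u\in U_k\setminus C_1$. The vector $\xi=\int_{C_1}\psi(u)f(uw)\,du$ has class zero in $\eta_k$. Lemma \ref{JL}, applied to $\sigma^w$, gives a compact open subgroup $C_2\subset N_k$ with $e_{C_2}\xi=0$. Put $C=C_1C_2$. Since $N$ is abelian, for every $u'\in U_k$ we have
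\[
\vol(C_1)\,(e_Cf)(u'w)=e_{C_2}\int_{C_1}\psi(u)f(uu'w)\,du .
\]
The integral is $\psi(u')^{-1}\xi$ if $u'\in C_1$, and zero otherwise. Hence $e_Cf$ vanishes on $O_k$.

(3) Given a vector $\xi$ of $\sigma$, choose $f\in\pi$ with $f(w)=\xi$ as in \ref{sections}. Take a compact open neighbourhood $\Omega$ of $W_k$ which misses $X_{\ge k+1}$ and is so small that $\psi(u)f(uw)=\xi$ whenever $u\in U_k$ and $uW_k\in\Omega$. Then $\one_\Omega f\in\pi_k$, and $\Lambda(\one_\Omega f)$ is a positive multiple of $[\xi]$.
\end{proof}

\subsection{Proof of Theorems \ref{criterion} and \ref{main}}\label{proofmain}

\subsubsection{}
If $k>\beta$, then $\dim A>\dim B$ on $X_k$, so $V_k=V_{k-1}$ by Lemma \ref{bad} and Proposition \ref{local}. Hence $V_\beta=\pi_{N,\psi}$.

Now let $\alpha\le k\le\beta$. The pairs $A\subset B$ of dimensions $k$ and $r-k$ form the flag variety $Y=G_n/H_k$, and the fibre of $p$ over $gH_k$ is $gO_k$. By Proposition \ref{oneorbit}(1), the formula
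\[
(Tf)(g)=\Lambda(\pi(g)^{-1}f),\qquad g\in G_n,
\]
defines a $G_n$-homomorphism $T\colon\pi_k\to\ind_{H_k}^{G_n}(\eta_k\otimes\delta_{H_k}^{-1})$. By \eqref{eta}, its target is the right side of \eqref{graded}. So \eqref{graded} follows once we show that $T$ has the same kernel as $\pi_k\to V_k/V_{k-1}$ and is surjective.

\subsubsection{The kernel of $T$}
We have $\pi(g)e_C\pi(g)^{-1}=e_{gCg^{-1}}$ for $g\in G_n$. So Proposition \ref{oneorbit}(2) says that $(Tf)(g)=0$ exactly when $f$ is negligible on $gO_k$. Thus $Tf=0$ exactly when $f$ is negligible on every orbit lying over $Y$. On the other orbits in $X_k$ it is always negligible, by Lemma \ref{bad}. By Proposition \ref{local}, $Tf=0$ is therefore equivalent to $[f]\in V_{k-1}$.

\subsubsection{The image of $T$}
Let $\phi$ belong to the target of $T$. By Proposition \ref{oneorbit}(3), for each $g\in G_n$ there is an $f\in\pi_k$ with $(Tf)(g)=\phi(g)$, and then $Tf-\phi$ vanishes on a neighbourhood of $gH_k$. As $Y$ is compact, there are a finite partition of $Y$ into compact open subsets $D_j$ and functions $f_j\in\pi_k$ such that $Tf_j-\phi$ vanishes on $D_j$. The sets
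\[
S(f_j)\cap p^{-1}(D_j)\qquad\text{and}\qquad S(f_j)\cap p^{-1}(Y\setminus D_j)
\]
are compact and disjoint. Choose a compact open set $\Omega_j\subset X$ which contains the first and misses the second. Since $(Tf)(g)$ depends only on the values of $f$ over $gO_k$, we get $T(\one_{\Omega_j}f_j)=\one_{D_j}\phi$. Summing over $j$ shows that $\phi$ is in the image. This proves \eqref{graded}.

\subsubsection{The remaining assertions}
Let $\rho=\rho_1\otimes\rho_2$. Taking coinvariants for one factor of $N_k'$ and then for the other gives
\[
\rho_{N_k',\psi_k'}=(\rho_1)_{N(k,1),\psi_{k,1}}\otimes(\rho_2)_{N(k,2),\psi_{k,2}}.
\]
By \eqref{delta}, applied to $P_{k,k+s}$ and $P_{s+t,t}$,
\begin{equation}\label{mods}
\md_{N(k,1)}(h_1)=\nu(a)^{s}\nu(b)^{-k},\qquad \md_{N(k,2)}(h_2)=\nu(b)^{t}\nu(c)^{-s}.
\end{equation}
This gives \eqref{tau}. If $F$ is finite, the filtration splits by Maschke's theorem. Theorem \ref{main} is proved. Theorem \ref{criterion} follows from it, because a representation induced from a non-zero representation is non-zero by \ref{sections}. \qed

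\section{Some special cases and applications}\label{special}

\subsection{The normalized form}

\subsubsection{}
When every functor is normalized, a single twist is left in \eqref{graded}.

\begin{corollary}\label{normalized}
For $\alpha\le k\le\beta$ we have $V_k/V_{k-1}\cong i_{H_k}^{G_n}(\tau_k^\circ)$, where
\[
\tau_k^\circ(h)=\nu(a)^{\frac{n-r+k}2}\,\nu(c)^{-\frac k2}\;r_{N_k',\psi_k'}(\rho)(h_1,h_2).
\]
\end{corollary}

\begin{proof}
The exponents of $(\nu(a),\nu(b),\nu(c))$ in $\md_{N_k'}(h_1,h_2)$, $\delta_Q(h_1,h_2)$ and $\delta_{H_k}(h)$ are
\[
(s,\ t-k,\ -s),\qquad(2s+4t,\ 2t-2k,\ -4k-2s),\qquad(s+t,\ t-k,\ -k-s),
\]
by \eqref{mods} and \eqref{delta}. Their sum with the weights $\frac12,\frac12,-\frac32$ is $(\frac t2,0,-\frac k2)$.
\end{proof}

\subsection{Two special cases}

\subsubsection{Product of two characters}
Let $\rho_1$ and $\rho_2$ be characters of the determinant. Then $\rho_1\otimes\rho_2$ is trivial on $N_k'$, while $\psi_k'$ is trivial only for $k=t=0$. So $\pi_{N,\psi}$ is zero for $r\ne n$ and is the character $\rho_1\rho_2$ for $r=n$. This is \cite[Theorem 1.3]{HV}.

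\subsubsection{The group $G_4$}
Let $n=r=2$, and let $\rho_1,\rho_2$ be irreducible generic representations of $G_2$ with central characters $\omega_1,\omega_2$. For $k=0$ we have $H_0=G_2$, and $N_0'$ is trivial. For $k=1$ we have $h_1=aI_2$ and $h_2=cI_2$, and the two twisted Jacquet modules in \eqref{tau} are one dimensional by the uniqueness of Whittaker models. Corollary \ref{normalized} gives the exact sequence of $G_2$-modules
\[
0\to\rho_1\otimes\rho_2\to\pi_{N,\psi}\to i_{P_{1,1}}^{G_2}\big(\omega_1\nu^{1/2}\otimes\omega_2\nu^{-1/2}\big)\to0,
\]
in agreement with Prasad's result \cite[Proposition 7.1]{GT}.

\end{document}
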